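\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\ind}{index}

\begin{document}

\title{An Elementary Proof of the Tropical Implicitization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

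\begin{abstract}
We give a short proof of the theorem of Sturmfels, Tevelev and Yu on the
tropical variety of the image of a map given by generic Laurent
polynomials. The proof quotes no result from tropical or toric geometry.
We also obtain their multiplicity formula by counting points.
\end{abstract}

\maketitle

\section{Introduction}

A variety that is given by a parametrization also has equations, and
implicitization is the task of finding them. These equations tend to be
very large, so one asks first for their combinatorial shape. Let
$f_1,\ldots,f_n$ be Laurent polynomials in $t_1,\ldots,t_d$ with generic
complex coefficients, and let $I\subset\CC[x_1,\ldots,x_n]$ be the ideal
of relations among them. The main theorem of Sturmfels, Tevelev and Yu
\cite[Theorem 2.1]{STY} expresses the tropical variety $\cT(I)$ in terms
of the Newton polytopes of the $f_i$. It is the basis for their
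construction of the Newton polytope of an implicit equation. That polytope
was found independently by Esterov and Khovanskii \cite{EK}.

We know of three proofs of this theorem. The original one, completed in
\cite{ST}, applies geometric tropicalization to a toric compactification
with normal crossings. It also uses Bernstein's Theorem and polyhedral
homotopies. A second proof projects the graph of the parametrization, and
it rests on the theory of generic tropical complete intersections
\cite{RST,ST,SY}. The third and simplest is due to Dickenstein, Herrero
and Mourrain \cite[\S 2]{DHM}, who also allow a common denominator. They
evaluate the $f_i$ at generalized Puiseux series, which they construct by
Hensel's Lemma. To see that the resulting orders account for all of
$\cT(I)$, they invoke the Fundamental Theorem of Tropical Geometry and the
dimension theorem of Bieri and Groves, and they pass to a closure. They
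take as known the criterion for a generic sparse system to have a
nondegenerate zero.

The proof given here shares two ideas with \cite{DHM}: record which $f_i$
undergo cancellation, and, for the converse, lift a nondegenerate zero. It
is simpler because it never asks for a curve that realizes a given point
$v$ of $\cT(I)$. The definition of $\cT(I)$ says that a certain ideal is
proper, and this yields a valuation of $\CC(t)$, possibly of high rank.
That valuation solves a finite system of linear inequalities. Hence the
system has a real solution, and this solution exhibits $v$ as a point of
one of the predicted cones. The Fundamental Theorem, the dimension theorem,
the closure and the field of series all drop out. We also prove the
criterion for nondegenerate zeros, without mixed volumes. What we quote is
general textbook material: Chevalley's extension theorem for valuations,
Fourier--Motzkin elimination, the Nullstellensatz, generic smoothness and
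the implicit function theorem. The use of valuations in this subject goes
back to Bergman \cite{Bg} and to Bieri and Groves \cite{BG}.

The mechanism can already be seen for a curve in the plane.

\begin{Example}\label{curve}
Let $f_1=t^2(t-\alpha)$ and $f_2=t(t-\beta)$, where $\alpha,\beta\in\CC^*$
are distinct. At $t=0$ and $t=\infty$ the pair $(f_1,f_2)$ has orders
$(2,1)$ and $(-3,-2)$. There one monomial of each $f_i$ dominates. At
$t=\alpha$ and $t=\beta$ the orders are $(1,0)$ and $(0,1)$. There the
monomials of one $f_i$ cancel. These four vectors span the rays of
$\cT(I)$. They are the inner normals of the Newton polygon
$\conv\{(1,0),(2,0),(0,3),(0,2)\}$ of the implicit equation. \qed
\end{Example}

The paper is arranged as follows. Section 2 contains the theorem and its
entire proof, and Section 3 has two examples. The remaining sections are
supplements. In Section 4 we prove the multiplicity formula announced in
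\cite[Theorem 4.1]{STY}, avoiding the intersection theory used for it in
\cite{ST}. In Section 5 we read off the vertices of the Newton polytope.

\section{The tropical variety of a generic parametrization}

Fix non-empty finite sets $A_1,\ldots,A_n\subset\ZZ^d$, put
$P_i=\conv(A_i)$, and let
\[
f_i(t)\;=\;\sum_{a\in A_i}c_{i,a}\,t^a\qquad(i=1,\ldots,n).
\]
The word \emph{generic} means that the vector $c=(c_{i,a})\in\CC^N$ of all
coefficients lies in a dense Zariski open set which depends only on the
$A_i$. In particular, all $c_{i,a}$ are non-zero. The initial form
$\ini_v(g)$ of a Laurent polynomial $g$ collects its terms of least
$v$-weight. The \emph{tropical variety} of an ideal is the set of real
vectors $v$ for which the initial forms of its elements generate an ideal
without monomials.

For $w\in\RR^d$, let $\Psi_i(w)$ be the minimum of $w$ on $P_i$, let
$\face_w(P_i)$ be the face where it is attained, and put
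$\Psi=(\Psi_1,\ldots,\Psi_n)$. For $J\subseteq\{1,\ldots,n\}$, let
$\RR^J_{\geq0}\subset\RR^n$ consist of the non-negative vectors supported
in $J$. We call the pair $(w,J)$ \emph{admissible} if
\[
\dim\,\sum_{j\in K}\face_w(P_j)\;\geq\;|K|\qquad\text{for all }K\subseteq J.
\]

\begin{Theorem}[Sturmfels--Tevelev--Yu]\label{main}
Let $I$ be the ideal of relations among generic $f_1,\ldots,f_n$. The
following four subsets of $\RR^n$ are equal:
\begin{enumerate}
\item the tropical variety $\cT(I)$;
\item the union over all $J$ of the sets
$\Psi(\cT(\langle f_j:j\in J\rangle))+\RR^J_{\geq0}$;
\item the union of the sets $\Psi(w)+\RR^J_{\geq0}$ over all $(w,J)$ for
which there is no monomial in $\langle\ini_w(f_j):j\in J\rangle$;
\item the union of the sets $\Psi(w)+\RR^J_{\geq0}$ over all admissible
pairs $(w,J)$.
\end{enumerate}
\end{Theorem}

In Example \ref{curve}, the empty set $J$ gives the rays through $(2,1)$
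and $(-3,-2)$. The admissible pairs $(0,\{1\})$ and $(0,\{2\})$ give the
two coordinate rays.

We begin with the meaning of the dimension condition. The next two lemmas
are known. The first is due to Rado \cite{Ra}, and versions of the second
appear in \cite{FHP,JY,St}. We include proofs, since they are short.

\begin{Lemma}\label{rado}
Let $L_j$, $j\in J$, be subspaces of a finite-dimensional complex vector
space, and put $L_K=\sum_{j\in K}L_j$. There are linearly independent
vectors $\ell_j\in L_j$ if and only if $\dim L_K\geq|K|$ for all
$K\subseteq J$.
\end{Lemma}

\begin{proof}
The condition is clearly necessary. For the converse, fix $i\in J$ and
choose $\ell_i\in L_i$ outside every $L_K$ that does not contain $L_i$.
These include $L_\emptyset=0$. For $K\subseteq J\setminus\{i\}$, the image
of $L_K$ modulo $\ell_i$ has dimension $\dim L_{K\cup\{i\}}-1$ if
$L_i\subseteq L_K$, and dimension $\dim L_K$ otherwise. Both numbers are
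at least $|K|$, so induction applies in the quotient by $\ell_i$.
\end{proof}

\begin{Lemma}\label{generic}
For generic $c$, the following conditions are equivalent for every $J$ and
all non-empty subsets $B_i\subseteq A_i$. Here
$h_i=\sum_{a\in B_i}c_{i,a}t^a$.
\begin{enumerate}
\item[(a)] The $h_j$, $j\in J$, generate a proper ideal of
$\CC[t_1^{\pm1},\ldots,t_d^{\pm1}]$.
\item[(b)] We have $\dim\sum_{j\in K}\conv(B_j)\geq|K|$ for all
$K\subseteq J$.
\item[(c)] The $h_j$, $j\in J$, have a common zero $z\in(\CC^*)^d$ at
which their differentials are linearly independent and $h_i(z)\neq0$ for
all $i\notin J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
There are finitely many choices of $J$ and the $B_i$, so we may fix one. Let
\[
Z\;=\;\{(c,z)\in\CC^N\times(\CC^*)^d\,:\,h_j(z)=0\text{ for }j\in J\}.
\]
Each equation can be solved for one coefficient, so $Z$ is smooth and
irreducible. The projection $\pi:Z\to\CC^N$ is a submersion at $(c,z)$
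exactly when the differentials of the $h_j$ at $z$ are independent, that
is, when the vectors
\[
\ell_j\;=\;\Bigl(z_k\frac{\partial h_j}{\partial t_k}(z)\Bigr)_{k=1,\ldots,d}
\;=\;\sum_{a\in B_j}(c_{j,a}z^a)\,a\qquad(j\in J)
\]
are independent. On $Z$, the numbers $c_{j,a}z^a$ are arbitrary except
that they sum to zero for each $j$. So the $\ell_j$ range independently
over the spaces $L_j=\operatorname{span}_\CC(B_j-B_j)$. By Lemma
\ref{rado}, $\pi$ is a submersion somewhere if and only if (b) holds. By
generic smoothness, this means that $\pi$ is dominant if and only if (b)
holds.

If (b) fails, then a generic $c$ is not in $\pi(Z)$. Thus (c) fails, and
so does (a), by the Nullstellensatz. If (b) holds, then the points $(c,z)$
as in (c) form a dense Zariski open subset of $Z$, because the
coefficients of the $h_i$ with $i\notin J$ are unconstrained. Its image
contains a dense Zariski open subset of $\CC^N$. There (c) holds, and
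hence so does (a).
\end{proof}

To show that a vector $v$ lies in a tropical variety, we use arcs with a
real parameter $s\to0^+$. We write $s^vy=(s^{v_1}y_1,s^{v_2}y_2,\ldots)$.
Suppose that all elements $g$ of an ideal vanish at the points $s^vy_s$,
where $y_s$ tends to a point $z$ with non-zero coordinates. Dividing
$g(s^vy_s)=0$ by the lowest power of $s$ and passing to the limit, we get
$\ini_v(g)(z)=0$. Hence $v$ lies in the tropical variety of that ideal.
The rescaling in the next proof is the familiar one from \cite{Be,HS}.

\begin{Proposition}\label{arcs}
If $(w,J)$ is admissible, then $w\in\cT(\langle f_j:j\in J\rangle)$ and
$\Psi(w)+\RR^J_{\geq0}\subseteq\cT(I)$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{generic} to $h_i=\ini_w(f_i)$, and take $z$ as in (c).
The coefficients of the Laurent polynomial
$s^{-\Psi_i(w)}f_i(s^wy)$ in $y$ tend to those of $h_i$ as $s\to0^+$.
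Given any functions $\rho_j(s)\to0$, the implicit function theorem, with
the coefficients as parameters, therefore yields points $y_s\to z$ such that
\begin{equation}\label{lift}
s^{-\Psi_j(w)}f_j(s^wy_s)\;=\;\rho_j(s)\qquad\text{for all }j\in J.
\end{equation}
With $\rho_j=0$, the $f_j$ vanish on the arc $s^wy_s$. This proves the
first claim.

Now let $v=\Psi(w)+u$ with $u\in\RR^J_{\geq0}$. Shrinking $J$ preserves
admissibility, so we may assume that $J$ is the support of $u$. Take
$\rho_j=s^{u_j}$ in \eqref{lift}. Then $s^{-v_i}f_i(s^wy_s)$ equals $1$
for $i\in J$, and it tends to $h_i(z)\neq0$ for $i\notin J$. All elements
of $I$ vanish on the arc $f(s^wy_s)$, so $v\in\cT(I)$.
\end{proof}

For the opposite inclusion we use Chevalley's extension theorem
\cite[Theorem 10.2]{Ma}: \emph{if $\fa$ is a proper ideal in a subring $R$
of a field, then the field has a valuation, with values in a totally
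ordered abelian group, which is non-negative on $R$ and positive on $\fa$.}

\begin{proof}[Proof of Theorem \ref{main}]
If $w\in\cT(\langle f_j:j\in J\rangle)$, then
$\langle\ini_w(f_j):j\in J\rangle$ has no monomial. This in turn makes
$(w,J)$ admissible, by Lemma \ref{generic}. Proposition \ref{arcs} closes
the circle. So the sets (2), (3) and (4) are equal, and by the same
proposition they lie in $\cT(I)$. It remains to show that every
$v\in\cT(I)$ lies in (4).

Let $R\subset\CC(t)$ be the ring spanned over $\CC$ by the products
$f^\alpha$ with $\alpha\in\ZZ^n$ and $\alpha\cdot v\geq0$. Those with
$\alpha\cdot v>0$ span an ideal $\fa$. It is proper: an identity
$1=\sum_{\alpha\cdot v>0}\gamma_\alpha f^\alpha$ would give, after
clearing denominators, an element of $I$ whose initial form is a monomial.
So there is a valuation $\nu$ of $\CC(t)$, trivial on $\CC^*$, such that
\begin{equation}\label{sign}
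\alpha\cdot v>0\quad\Longrightarrow\quad\nu(f^\alpha)>0
\qquad(\alpha\in\ZZ^n).
\end{equation}
Let $B_i$ be the set of $a\in A_i$ for which $\nu(t^a)$ is least, and pick
$b_i\in B_i$. Then $\nu(f_i)\geq\nu(t^{b_i})$. Let $J$ be the set of
indices for which this inequality is strict.

We first check that the $B_i$ and $J$ satisfy Lemma \ref{generic} (a).
Grade the Laurent polynomial ring by $\deg t^a=\nu(t^a)$. For $j\in J$,
the element $t^{-b_j}h_j$ is homogeneous of degree zero. It has positive
value, since $f_j$ and $f_j-h_j$ both have larger value than $t^{b_j}$. In
an identity $1=\sum_{j\in J}q_jt^{-b_j}h_j$ we could replace each $q_j$ by
its part of degree zero, and then the right side would have positive
value. This is impossible. So (a) holds, and therefore (b) holds.

Next consider the following linear inequalities for an unknown $w\in\RR^d$:
\begin{equation}\label{system}
\begin{aligned}
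w\cdot b&\leq w\cdot a&&\text{for all $i$ and all $b\in B_i$, $a\in A_i$},\\
w\cdot b_i&\leq v_i&&\text{for all $i$, with equality if $i\notin J$}.
\end{aligned}
\end{equation}
They hold in the value group of $\nu$ when $w_k$ is replaced by $\nu(t_k)$
and $v_i$ by $\nu(f_i)$. Suppose that they have no real solution. By
Fourier--Motzkin elimination, some non-negative integer combination of
them is free of $w$ and false. It reads $\alpha\cdot v\leq0$ for some
$\alpha\in\ZZ^n$, whereas in fact $\alpha\cdot v>0$. The same combination
in the value group gives $\nu(f^\alpha)\leq0$, contrary to \eqref{sign}.

So \eqref{system} has a real solution $w$. Its first line says that
$B_i\subseteq\face_w(P_i)$. By (b), the pair $(w,J)$ is then admissible.
Its second line says that $v\in\Psi(w)+\RR^J_{\geq0}$.
\end{proof}

\section{Examples}

\subsection{A plane}
Let $f=(c_1t_1,\,c_2t_2,\,c_3t_1+c_4t_2)$, so that
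$\Psi(w)=(w_1,w_2,\min(w_1,w_2))$. The only admissible pairs with
$J\neq\emptyset$ have $J=\{3\}$ and $w_1=w_2$. Theorem \ref{main} says
that $\cT(I)$ consists of the vectors whose least coordinate is attained
at least twice. The point $(a,a,a+u)$ with $u>0$ is not in the image of
$\Psi$. The arc $t=s^a(1,(s^u-c_3)/c_4)$ solves \eqref{lift} and realizes
this point.

\subsection{Special coefficients}
Genericity entered our proof only through Lemma \ref{generic}. Put
$\alpha=\beta$ in Example \ref{curve}. Then for $B_i=A_i$ and $J=\{1,2\}$,
condition (a) holds and (b) fails. The implicit equation becomes
$x_1^2-\alpha x_1x_2-x_2^3$. Inside the non-negative quadrant, the set (1)
consists of the rays through $(2,1)$ and $(1,1)$. The set (3) fills that
quadrant, and the set (4) is the same as before. So these three sets are
distinct.

\section{Multiplicities}

Assume from now on that $V(I)$ has dimension $d$, and let
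$\delta=[\CC(t):\CC(f)]$ be the degree of the parametrization. For
$v\in\cT(I)$, let $M_v$ be the sum of the multiplicities of the
monomial-free minimal primes of $\ini_v(I)$. The multiplicity of a maximal
cone of $\cT(I)$ is defined as $M_v$ for any $v$ in its relative interior.
We may thus take $v$ to have \emph{rank $d$}, meaning that its coordinates
span a $\QQ$-vector space of dimension $d$. Such a point lies in no
rational cone of smaller dimension.

Let $C$ be a cone in the normal fan of $P_1+\cdots+P_n$, and put
$F_i=\face_w(P_i)$ for $w$ in its relative interior. We call $(C,J)$
admissible if $(w,J)$ is. In that case
$\dim C\leq d-\dim\sum_{j\in J}F_j\leq d-|J|$. An admissible pair
\emph{covers} a point $v$ of rank $d$ if $v\in\Psi(C)+\RR^J_{\geq0}$. Both
inequalities are then equalities, and the linear extension
\[
\Phi:\RR C\times\RR^J\to\RR^n\quad\text{of the map}\quad(w,u)\mapsto\Psi(w)+u
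\]
is injective. Moreover, $v=\Phi(w,u)$ with $w$ in the relative interior of
$C$ and $u_j>0$ for all $j\in J$. Let $\Lambda_{C,J}\subset\ZZ^n$ be the
image under $\Phi$ of the integer points, and let $\ind(C,J)$ be its index
in its saturation. Let $\MV(C,J)$ be the mixed volume of the $F_j$,
$j\in J$, normalized by the lattice parallel to their sum. It is $1$ for
$J=\emptyset$.

\begin{Theorem}\label{mult}
For generic $f_1,\ldots,f_n$ and every $v\in\cT(I)$ of rank $d$,
\[
\delta\cdot M_v\;=\sum_{(C,J)\text{ covers }v}\MV(C,J)\cdot\ind(C,J).
\]
\end{Theorem}

This is the formula of \cite[Theorem 4.1]{STY}, with the factor $\delta$
that appears in \cite{ST}. The map $f=(c_1t^2,c_2t^2)$ shows that this
factor is needed.

We shall see that both sides count the same points. Let $\KK$ be the field
of complex power series in $\epsilon$ with well-ordered sets of real
exponents. Write $\ord$ for its valuation, $\cO$ for its valuation ring
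and $\fm$ for the maximal ideal. We quote three facts. The field $\KK$ is
algebraically closed \cite{Po}. A solution modulo $\fm$ of a square
polynomial system over $\cO$, with invertible Jacobian, lifts to a unique
solution over $\cO$ (Hensel's Lemma \cite{Ku}). And $r$ generic Laurent
polynomials in $r$ variables have only simple common zeros in $(\CC^*)^r$,
whose number is the mixed volume of their Newton polytopes (Bernstein's
Theorem \cite{Be}).

The following lemma is a form of the known principle that tropical
multiplicities count points in a transverse slice; compare
\cite[\S 3.4]{MS} and \cite{OP}. Choose $\beta_1,\ldots,\beta_d\in\ZZ^n$
so that the numbers $\beta_k\cdot v$ are a basis of
$\ZZ v_1+\cdots+\ZZ v_n$. Together with a basis of $v^\perp\cap\ZZ^n$, the
$\beta_k$ form a basis of $\ZZ^n$.

\begin{Lemma}\label{count}
The number $\delta\cdot M_v$ counts the points $\tau\in(\KK^*)^d$ with
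\begin{equation}\label{slice}
\ord f(\tau)=v\qquad\text{and}\qquad
f(\tau)^{\beta_k}=\epsilon^{\beta_k\cdot v}\quad(k=1,\ldots,d).
\end{equation}
\end{Lemma}

\begin{proof}
Extend $I$ to the Laurent polynomial ring. Our basis of $\ZZ^n$ gives
monomial coordinates $\xi_k=x^{\beta_k}$ and $y_1,\ldots,y_{n-d}$, where
the $y_i$ have weight zero. The monomials in $\xi$ have distinct weights,
and every weight occurs among them. So the initial forms of weight zero of
elements of $I$ make up an ideal $\bar I\subset\CC[y^{\pm1}]$ which
generates $\ini_v(I)$. We have $M_v=\dim_\CC\CC[y^{\pm1}]/\bar I$ once
this dimension is shown to be finite.

Now regard $\xi$ and $y$ as elements of $\CC(f)$. The $\xi_k$ are
algebraically independent, since a relation among them would have a
monomial initial form. So $\CC(f)$ is finite over $E=\CC(\xi)$. Embed $E$
in $\KK$ by $\xi_k\mapsto\epsilon^{\beta_k\cdot v}$, put
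$\cO_E=\cO\cap E$, and let $S_E=\cO_E[y^{\pm1}]\subset\CC(f)$. Every
relation among the $y_i$ over $\cO_E$ has the form $g/q$ with $g\in I$,
$q\in\CC[\xi^{\pm1}]$ and $\ini_v(q)=1$. Hence these relations reduce
modulo $\fm$ to exactly the elements of $\bar I$. The ring
$S=S_E\otimes_{\cO_E}\cO$ therefore has
$S/\fm S=\CC[y^{\pm1}]/\bar I$. Since $S_E$ is torsion-free over the
valuation ring $\cO_E$, it is flat, and so
\[
S\;\subseteq\;\CC(f)\otimes_E\KK\;=\;\KK^\Sigma,
\]
where $\Sigma$ is the finite set of $E$-embeddings of $\CC(f)$ in $\KK$.

Let $\Sigma_0$ consist of the embeddings that send every $y_i$ to a unit
of $\cO$. For $\sigma\notin\Sigma_0$, pick $\eta\in\{y_i^{\pm1}\}$ with
$\ord\sigma(\eta)<0$. Then $1-\eta/\sigma(\eta)$ lies in $1+\fm S$ and
vanishes at $\sigma$. An element of $S$ that vanishes on $\Sigma_0$ is
killed by the product of these functions, so it lies in $\fm S$. Thus
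$S/\fm S=S_0/\fm S_0$, where $S_0$ is the restriction of $S$ to
$\Sigma_0$. The algebra $S_0$ is generated by finitely many elements
integral over $\cO$. It is therefore a finite torsion-free $\cO$-module,
hence free, and it spans $\KK^{\Sigma_0}$. This proves $M_v=|\Sigma_0|$.

Each $\sigma\in\Sigma_0$ has $\delta$ extensions to $\CC(t)$, and each
extension sends $t$ to a solution of \eqref{slice}. Every solution $\tau$
arises in this way. Indeed, $\CC(\tau)$ contains the $d$ algebraically
independent series $\epsilon^{\beta_k\cdot v}$, so $t\mapsto\tau$ is an
embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Let $\tau$ satisfy \eqref{slice}. Put $w=\ord\tau$, let $C$ contain $w$ in
its relative interior, and let $J$ be the support of $v-\Psi(w)\geq0$. The
leading coefficients of $\tau$ form a common zero of the $\ini_w(f_j)$,
$j\in J$. By Lemma \ref{generic}, $(C,J)$ covers $v$. So fix a covering
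pair, and write $v=\Phi(w,u)$ and $r=|J|$. We must show that \eqref{slice}
has $\MV(C,J)\cdot\ind(C,J)$ solutions of order $w$.

Choose a basis of $\ZZ^d$ in which $\RR C=\RR^{d-r}\times\{0\}$. Write
$\tau=\epsilon^w(p,q)$, where $p$ and $q$ are vectors of $d-r$ and $r$
units of $\cO$. The face $F_i$ lies in $\{m_i\}\times\RR^r$ for some
$m_i\in\ZZ^{d-r}$, and $\Psi_i$ is given on $C$ by $m_i$. Then
\[
f_i(\tau)\;=\;\epsilon^{\Psi_i(w)}\,p^{m_i}\,H_i(p,q),
\]
where $H_i$ has coefficients in $\cO$ and reduces modulo $\fm$ to a generic
Laurent polynomial $\bar H_i(q)$. The $\bar H_j$, $j\in J$, have
$\MV(C,J)$ common zeros, all simple. No other $\bar H_i$ vanishes at any
of them, since $\dim C=d-r$ prevents $(C,J\cup\{i\})$ from being
admissible. With new unknown units $\theta_j$, $j\in J$, the conditions
\eqref{slice} become
\[
H_j=\epsilon^{u_j}\theta_j\quad(j\in J),\qquad
\prod_{i=1}^np^{\beta_{ki}m_i}\prod_{j\in J}\theta_j^{\beta_{kj}}
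\prod_{i\notin J}H_i^{\beta_{ki}}=1\quad(k=1,\ldots,d).
\]
Modulo $\fm$, the first $r$ equations say that $q$ is one of the zeros
just found. For each such zero, the other $d$ equations are binomial in
$(p,\theta)$, with exponent matrix $\beta\circ\Phi$. The map
$\beta=(\beta_1,\ldots,\beta_d)$ sends the saturation of $\Lambda_{C,J}$
isomorphically onto $\ZZ^d$. So this matrix has determinant
$\pm\ind(C,J)$, and the binomial equations have $\ind(C,J)$ solutions, all
simple. The Jacobian of the whole reduced system is block triangular,
hence invertible. By Hensel's Lemma, each of its
$\MV(C,J)\cdot\ind(C,J)$ solutions has exactly one lift.
\end{proof}

\section{From multiplicities to the Newton polytope}

Suppose finally that $n=d+1$, so that $I=\langle g\rangle$, and let $Q$ be
the Newton polytope of $g$. The ray shooting rule of Dickenstein,
Feichtner and Sturmfels \cite[Theorem 2.2]{DFS} now gives the vertices of
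$Q$. We write $e_1,\ldots,e_n$ for the unit vectors.

\begin{Corollary}
Let the coordinates of $v\in\RR^n$ be linearly independent over $\QQ$. The
$i$th coordinate of the vertex $\face_v(Q)$ equals
\[
\frac1\delta\,\sum\,\MV(C,J)\cdot[\ZZ^n:\Lambda_{C,J}+\ZZ e_i],
\]
where the sum is over the admissible pairs for which
$\Psi(C)+\RR^J_{\geq0}$ meets $v+\RR_{\geq0}e_i$.
\end{Corollary}

\begin{proof}
As $p$ moves out along the halfline, the $i$th coordinate of $\face_p(Q)$
decreases. It ends at zero because $x_i$ does not divide $g$. It changes
only at points $p\in\cT(I)$. These have rank $d$, and each cone contains
at most one of them. At such a point $p^\perp\cap\ZZ^n=\ZZ m$, and
$\ini_p(g)$ is a monomial times a polynomial in $x^m$. So $\face_p(Q)$ is
an edge parallel to $m$ of lattice length $M_p$, and the coordinate drops
by $M_p|m_i|$. If $(C,J)$ covers $p$, then
$\ind(C,J)\cdot|m_i|=[\ZZ^n:\Lambda_{C,J}+\ZZ e_i]$. Now apply Theorem
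\ref{mult}.
\end{proof}

\begin{Example}
In Example \ref{curve} we have $\delta=1$. Take $v=(-1,\sqrt2)$. The
halfline in direction $e_1$ crosses the rays through $(0,1)$ and $(2,1)$,
and each contributes $1$. The halfline in direction $e_2$ crosses no ray.
We recover the vertex $(2,0)$. \qed
\end{Example}

\end{document}
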